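\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\CoMack}{CoMack}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\HH}{\mathrm{H}}

\begin{document}

\title[The Gorenstein criterion for cohomological Mackey functors]
{A short proof of the Gorenstein criterion for cohomological Mackey functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouc, Stancu and Webb proved that the cohomological Mackey algebra of a finite group over a field of characteristic $p$ is Gorenstein exactly when the Sylow $p$-subgroups are cyclic or dihedral. We give a short proof which needs no list of minimal counterexamples. For a non-cyclic $p$-group with the Gorenstein property, one term of a minimal resolution turns out to have a permutation basis in which each non-identity element fixes exactly two points. The dihedral structure is read off from this set.
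\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give a simpler proof of the following result of Bouc, Stancu and Webb \cite[Theorem 1.1]{BSW}.

\begin{theorem}
\label{main}
For a finite group $G$ and a field $k$ of characteristic $p>0$, write $\CoMack_k(G)$ for the category of cohomological Mackey functors. These three conditions are equivalent:
\begin{enumerate}
\item Each injective object of $\CoMack_k(G)$ has finite projective dimension.
\item Each projective object of $\CoMack_k(G)$ has finite injective dimension.
\item A Sylow $p$-subgroup of $G$ is cyclic, or else $p=2$ and it is dihedral.
\end{enumerate}
\end{theorem}

Here the trivial group is cyclic and $C_2\times C_2$ is dihedral. Conditions (1) and (2) together say that the cohomological Mackey algebra is \textit{Gorenstein}. In characteristic 0 this algebra is semisimple \cite{TW1} and there is nothing to prove.

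The difficulty lies in showing that (1) implies (3). The argument of \cite{BSW} uses the classification of 2-groups with no normal four-subgroup to arrive at the groups $C_p\times C_p$ ($p$ odd), $C_2\times C_4$, $Q_8$ and $C_2\times C_2\times C_2$. It then bounds the length of a finite resolution by Tambara's theorem on the finitistic dimension \cite{Tam}, and excludes these groups by three separate calculations. The same groups figure in Arnold's earlier work over $\mathbb Z$, of which \cite{BSW} gives an account.

We use neither the classification nor Tambara's theorem, and we treat all $p$-groups together. A finite resolution of the dual of the constant functor has Brauer quotients with one-dimensional homology. From this, an induction shows that the minimal resolution has length at most 3. If the group is not cyclic, the permutation basis in degree 2 then behaves like the set of poles of a finite rotation group, and the group is dihedral.

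Several ingredients come from earlier work. The reduction to $p$-groups and the way of starting a resolution in Section~\ref{reductions} are those of \cite{BSW}, and are reproved here. The resolution in Section~\ref{part1} is an algebraic form of a duality known in equivariant homotopy theory: see Zeng \cite{Zen} for cyclic $p$-groups, Guillou and Yarnall \cite{GY} for the four-group, and Kong, Krause, Liu, Shi and Xu \cite[Proposition 3.3]{KKLSX} for cyclic groups and dihedral 2-groups, as well as \cite{HMZ}. The paper \cite{KKLSX} also shows that, over $\mathbb F_2$, the dual of the constant functor is a suspension of the constant functor by a virtual representation exactly when (3) holds. That hypothesis is a priori stronger than finite projective dimension. Lemma~\ref{one-dimensional} says that our resolution is an \textit{endotrivial complex} in the sense of Miller \cite{Mil1}. The last step of its proof is Miller's, and the integers $h(H)$ below are Miller's h-marks. We do not need the classification of such complexes in \cite{Mil2}. Finally, the use of Brauer quotients to control the ends of a complex goes back to Bouc \cite{Bou}.

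We take for granted elementary Tate cohomology \cite[Chapter VI]{Brown} and the following basic facts, for which see \cite{TW2}, especially Section 16. The objects of $\CoMack_k(G)$ are the modules for a finite dimensional algebra. A $kG$-module $U$ gives rise to the fixed point functor $FP_U\colon H\mapsto U^H$ and the fixed quotient functor $FQ_U\colon H\mapsto U_H$. Thus $FQ_k$ has value $k$ everywhere, its transfers and conjugations are identity maps, and its restrictions are multiplication by the index. All $kG$-modules will be finitely generated.
\begin{enumerate}
\item[(a)] We have $\Hom(FP_U,FP_V)\cong\Hom_{kG}(U,V)$. The finitely generated projective objects are the $FP_U$ with $U$ a summand of a permutation module.
\item[(b)] Vector space duality is an exact duality on finitely generated objects, taking $FP_U$ to $FQ_{U^*}$. So the finitely generated injective objects are the $FQ_U$ with $U$ as in (a).
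\item[(c)] Induction and restriction are exact and commute with $FP$ and $FQ$. In particular they preserve projectives.
\item[(d)] $FP$ is left exact and $FQ$ is right exact. For free $U$ the norm maps give a natural isomorphism $FQ_U\cong FP_U$.
\end{enumerate}

Section~\ref{reductions} turns the theorem into a statement about $FQ_k$ for $p$-groups. The two halves of that statement are proved in Sections~\ref{part1} and~\ref{part2}.

\section{Reduction to one functor}
\label{reductions}

Let $n(G)$ denote the projective dimension of $FQ_k$ in $\CoMack_k(G)$.

\begin{lemma}
\label{sylow}
Each of the conditions (1) and (2) of Theorem~\ref{main} holds if and only if $n(H)<\infty$ for all $p$-subgroups $H$ of $G$.
\end{lemma}

\begin{proof}
Over a finite dimensional algebra, every projective or injective module is a direct sum of copies of finitely many finite dimensional indecomposables. Only these need be considered, and duality exchanges (1) and (2).

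If (1) holds then $n(H)\le n(G)<\infty$, by restriction. Conversely, $k[G/L]$ is a summand of $k[G/H]$ when $H$ is a Sylow $p$-subgroup of $L$. Hence each indecomposable injective is a summand of $FQ_{k[G/H]}\cong FQ_k\uparrow_H^G$ for some $p$-subgroup $H$, and so has projective dimension at most $n(H)$.
\end{proof}

Subgroups of cyclic or dihedral groups are again cyclic or dihedral. It therefore remains to show that a $p$-group $G$ has $n(G)<\infty$ if and only if it is cyclic or dihedral. \textit{From now on $G$ is a $p$-group.}

If $O$ is a transitive $G$-set, the socle of $kO$ is spanned by the sum $\widehat O$ of the points of $O$. So $kO$ is indecomposable, and summands of permutation modules are permutation modules. We call a complex $C$ of permutation $kG$-modules a \textit{model} for $G$ if $FP_C$ is a projective resolution of $FQ_k$. By (a), any two models are homotopy equivalent, and the minimal projective resolution comes from a \textit{minimal model}, of length $n(G)$. Evaluating at the trivial subgroup shows that a model is a resolution of the module $k$.

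\begin{lemma}
\label{models}
\leavevmode
\begin{enumerate}
\item A free presentation $F_1\to F_0\to k\to 0$ gives an exact sequence $FP_{F_1}\to FP_{F_0}\to FQ_k\to 0$. Hence the minimal model is free in degrees 0 and 1.
\item If $C$ is a model for $G$, then $C\downarrow_H^G$ is a model for any subgroup $H$, and $C^N$ is a model for any quotient $G/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Exactness follows from (d), and the terms of a minimal presentation are summands of the terms of any other.

(2) For subgroups use (c). The terms of $C^N$ are permutation modules for $G/N$, with the $N$-orbit sums as bases, and $(C^N)^{H/N}=C^H$ for $N\le H\le G$. So $FP_{C^N}$ resolves the functor $H/N\mapsto FQ_k(H)$. By the description of its structure maps, this is $FQ_k$ for $G/N$.
\end{proof}

\section{Proof of Theorem~\ref{main} part 1: a resolution from the sphere}
\label{part1}

\begin{proposition}
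\label{sphere}
If $G$ is cyclic or dihedral then $n(G)\le 3$.
\end{proposition}

\begin{proof}
Embed $G$ in a dihedral group of rotations of the 2-sphere, of order $2m\ge 4$. The ends of the axes of these rotations are the vertices of a bipyramid over a regular $2m$-gon, which gives an invariant triangulation of the sphere. A non-identity element fixes exactly two points of the sphere, both of them vertices. So $G$ permutes the edges and the triangles freely. Writing $C^i$ for the simplicial $i$-cochains, we get an exact sequence of $kG$-modules
$$
0\to k\to C^0\xrightarrow{\ \delta\ } C^1\xrightarrow{\ \delta\ } C^2\to k\to 0
$$
in which $C^0$ is a permutation module and $C^1$, $C^2$ are free. We claim that
$$
0\to FP_k\to FP_{C^0}\to FP_{C^1}\to FP_{C^2}\to FQ_k\to 0
$$
is exact. By left exactness of $FP$ and Lemma~\ref{models}(1), only the term $FP_{C^1}$ is in question. Let $\delta f$ be a 1-cocycle fixed by a subgroup $H$, and let $g\in H$. The function $gf-f$ is constant, and it vanishes at a vertex fixed by $g$. Thus $f$ is fixed by $H$, as required.
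\end{proof}

\section{Proof of Theorem~\ref{main} part 2: recovering the group from a finite resolution}
\label{part2}

Throughout this section we suppose that $n=n(G)$ is finite. Let $C$ be the minimal model, with differential $d$ and terms $C_i=kX_i$ for $G$-sets $X_0,\ldots,X_n$.

Recall from \cite{Bro} the \textit{Brauer quotient} of a module $U$ at a subgroup $H$:
$$
U[H]=U^H\Big/\sum_{L<H}\Tr_L^H(U^L).
$$
This is an additive functor of the $kH$-module $U$, so it preserves homotopy equivalences. The transfers in $(kX)^H$ are spanned by the sums of the non-trivial $H$-orbits, and so $(kX)[H]$ has basis $X^H$. On matrices, the functor keeps just the rows and columns indexed by fixed points. In particular it commutes with duals of permutation modules, and $f\mapsto f[H]$ identifies $\Hom_k(kX,kY)[H]$ with $\Hom_k(kX^H,kY^H)$, compatibly with composition.

\begin{lemma}
\label{one-dimensional}
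For each $H\le G$ the total homology of $C[H]$ has dimension 1.
\end{lemma}

\begin{proof}
For $L\le G$ the complex $\Hom_k(C,C)^L=\Hom_{kL}(C,C)$ computes $\Ext^*(FQ_k,FQ_k)$ in $\CoMack_k(L)$. Since $FQ_k$ is injective and its only endomorphisms are scalars, this homology is spanned by the identity. Hence the map $k\to\Hom_k(C,C)$ sending 1 to the identity becomes a quasi-isomorphism on applying $FP$. A quasi-isomorphism of bounded complexes of projectives is a homotopy equivalence, so $k\simeq\Hom_k(C,C)$ as complexes of $kG$-modules. Taking Brauer quotients gives $k\simeq\Hom_k(C[H],C[H])$. Therefore $(\dim \HH_*(C[H]))^2=1$.
\end{proof}

Let $h(H)$ be the degree in which $C[H]$ has homology. It may be computed from any model for $H$, so it depends only on the group $H$, and $h(H)\le n(H)$. By Lemma~\ref{models}(2), our standing hypothesis passes to the quotients of $G$, so $h$ is defined for them as well.

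\begin{lemma}
\label{cyclic}
We have $h(1)=0$. If $H\ne 1$ then $h(H)\ge 2$, with equality if and only if $H$ is cyclic.
\end{lemma}

\begin{proof}
The first statement holds because $C$ resolves $k$. Let $H\ne 1$. As $C_0$ and $C_1$ are free, $C_0[H]=C_1[H]=0$, and $h(H)\ge 2$. Put $\Omega=\ker(C_1\to C_0)$. The sequence $C_3\to C_2\to\Omega\to 0$ is exact on the fixed points of every subgroup, hence also on Brauer quotients, which are cokernels. Thus
$$
\HH_2(C[H])\cong\Omega[H]
=\operatorname{coker}\Big(\bigoplus_{L<H}\widehat\HH^0(L,\Omega)\xrightarrow{\ \mathrm{cor}\ }\widehat\HH^0(H,\Omega)\Big).
$$
Dimension shifting gives $\widehat\HH^0(L,\Omega)\cong\widehat\HH^{-2}(L,k)\cong k\otimes_{\mathbb Z}L/[L,L]$, and corestriction becomes the map induced by inclusion. If $H$ is not cyclic, each of its elements lies in a proper subgroup and the cokernel is zero. If $H$ is cyclic, its proper subgroups consist of $p$th powers and the cokernel is $k$.
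\end{proof}

Next we bring in the minimality of $C$.

\begin{lemma}
\label{orbits}
\leavevmode
\begin{enumerate}
\item If $O$ is a $G$-orbit in $X_i$, then $d\widehat O$ involves only orbits strictly larger than $O$.
\item The stabilizer $H$ of any point of $X_n$ has $h(H)=n$.
\item The stabilizer of any point of $X_2$ is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A component $kO\to kO'$ of $d$ which does not kill $\widehat O$ is injective on the socle, and so is injective. By minimality it is not an isomorphism, so $|O'|>|O|$.

(2) Let $H$ be the stabilizer of a point of an orbit $O\subseteq X_i$. Orbits larger than $O$ contain no point fixed by $H$. By (1), the image of $\widehat O$ in $C[H]$ is thus a non-zero cycle. When $i=n$ it cannot be a boundary.

(3) No component of the transpose of $d$ is an isomorphism either. So if $H$ is the stabilizer of a point of $X_2$, the same argument gives a non-zero cocycle of degree 2 in $C[H]^*$. When $H\ne 1$ it cannot be a coboundary, because $C_1[H]=0$. Then $h(H)=2$, and Lemma~\ref{cyclic} applies.
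\end{proof}

\begin{proposition}
\label{length}
We have $n\le 3$.
\end{proposition}

\begin{proof}
By induction on $|G|$ we may assume that $h\le 3$ on all proper subgroups and proper quotients of $G$. Suppose that $n>3$. By Lemma~\ref{orbits}(2), $G$ fixes the points of $X_n$ and $h(G)=n$, so $G$ is not cyclic. By Lemma~\ref{orbits}(1) the complex $C[G]$ has zero differential. Hence the sets $X_i$ contain just one $G$-fixed point $x$ between them, and $X_n=\{x\}$.

Let $M$ be a maximal subgroup of $G$. Since $h(M)<n$, the point $x$ is not a cycle in $C[M]$, and so $X_{n-1}^M$ is non-empty. Thus \textit{every maximal subgroup is the stabilizer of a point of $X_{n-1}$.}

Choose a central subgroup $Z$ of order $p$, let $t$ be the number of complements to $Z$ in $G$, and put $E=C^Z[G/Z]$. As $C^Z$ is a model for $G/Z$, the homology of $E$ is one-dimensional and lies in degree $h(G/Z)\le 3$. A basis of $E$ is given by the sums of the $G$-stable $Z$-orbits. It consists of $x$, together with the sums of those $G$-orbits of size $p$ whose stabilizer is a complement to $Z$. The latter are cycles in $E$, by Lemma~\ref{orbits}(1). Complements to $Z$ are normal maximal subgroups, so there are at least $t$ such orbits in $X_{n-1}$. Therefore
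\begin{equation}
\label{count}
\dim\HH_{n-1}(E)\ge t-1.
\end{equation}

Now $\HH_n(E)=0$, so $E_{n-1}\ne 0$ and $Z$ does have a complement. Hence $G\cong Z\times G/Z$ and $t=|\Hom(G/Z,Z)|\ge p$. By \eqref{count} we must have $t=2$ and $h(G/Z)=n-1\ge 3$. But $t=2$ implies that $G/Z$ has a unique maximal subgroup. So $G/Z$ is cyclic and $h(G/Z)=2$, a contradiction.
\end{proof}

The last step is the classical argument with the poles of a rotation group.

\begin{proposition}
\label{dihedral}
Either $G$ is cyclic, or $p=2$ and $G$ is dihedral.
\end{proposition}

\begin{proof}
Suppose that $G$ is not cyclic. Then $3\le h(G)\le n\le 3$. For $H\ne 1$ the complex $C[H]$ has just the two terms $kX_3^H\to kX_2^H$, and Lemmas~\ref{one-dimensional} and~\ref{cyclic} give
\begin{equation}
\label{euler}
|X_2^H|-|X_3^H|=
\begin{cases}
\phantom{-}1&\text{if $H$ is cyclic,}\\
-1&\text{otherwise.}
\end{cases}
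\end{equation}
A non-cyclic subgroup fixes no point of $X_2$, by Lemma~\ref{orbits}(3), and so it fixes exactly one point of $X_3$. This applies to $G$. By Lemma~\ref{orbits}(2) it also applies to the stabilizer of any point of $X_3$, which must therefore be the point fixed by $G$. So $|X_3|=1$, and \eqref{euler} now says that \textit{each non-identity element of $G$ fixes exactly two points of $X_2$.}

Let $u$ and $v$ be the points of $X_2$ fixed by some non-identity central element. Then $G$ preserves $\{u,v\}$ and fixes neither point. The common stabilizer $A$ of $u$ and $v$ thus has index 2, so that $p=2$, and $A$ is cyclic. An element $g\notin A$ exchanges $u$ and $v$, so it fixes some third point. Then $g^2$ fixes three points, and $g^2=1$. Every element outside the cyclic subgroup $A$ of index 2 is therefore an involution, which means that $G$ is dihedral.
\end{proof}

Theorem~\ref{main} follows from Lemma~\ref{sylow} and Propositions~\ref{sphere} and~\ref{dihedral}.

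\end{document}
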